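\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\M}{M}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fh}{\mathfrak{h}}

\begin{document}

\title[Semistable sheaves on any projective scheme as quiver moduli]{Moduli of semistable sheaves on any projective scheme as quiver moduli}
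\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dr\'ezet and Le Potier described the moduli spaces of semistable sheaves on $\PP^2$ by representations of a quiver with three vertices, and Maiorana obtained quiver descriptions for surfaces with a suitable exceptional collection. We prove that every polarized complex projective scheme has such a description: one quiver with three vertices and quadratic relations gives the moduli space of semistable sheaves for every Hilbert polynomial. Among acyclic quivers, three vertices is the least possible number.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Linear data and moduli of sheaves}

Moduli spaces of Gieseker-semistable sheaves are usually built from a Quot scheme, which changes with the numerical invariants \cite{Sim94,HL10}. On the projective plane there is a more economical description, due to Dr\'ezet and Le Potier \cite{DLP85}. In the language of King \cite{Kin94}, it presents these spaces as moduli of semistable representations of a single quiver with relations. The quiver has three vertices, and only the dimension vector and the weight vary. Ohkawa \cite{Ohk10} recovered this through Bridgeland stability, and Arcara and Miles \cite{AM17} used quivers to study Bridgeland moduli on the del Pezzo surfaces of Picard rank two.

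Maiorana \cite[Theorem 1.1]{Mai17} proved a general statement of this kind. Let $X$ be a smooth projective surface with an ample divisor $A$ and a full exceptional collection that is \emph{monad-friendly}, and let $(Q,J)$ be the associated quiver with relations. For the classes $v$ in a certain region of $K_{\mathrm{num}}(X)$, all of positive rank, he obtains isomorphisms
\begin{equation}\label{eq:iso}
\M^{\mathrm{ss}}_{X,A}(v)\simeq\M^{\mathrm{ss}}_{Q,J,\theta}(\mathbf d),\qquad
\M^{\mathrm{st}}_{X,A}(v)\simeq\M^{\mathrm{st}}_{Q,J,\theta}(\mathbf d),
\end{equation}
with $\mathbf d$ and $\theta$ depending on $v$. After twisting, this covers all classes of positive rank on $\PP^2$ and $\PP^1\times\PP^1$.

For general $X$ the known comparisons are embeddings. \'Alvarez-C\'onsul and King \cite{AK07} embed the moduli space of sheaves as a closed subscheme of a moduli space of Kronecker modules, using $H^0(\cF(n))$ and $H^0(\cF(m))$ for $m\gg n\gg0$. Behrend, Ciocan-Fontanine, Hwang and Rose \cite{BCHR14} use all twists from $n$ to $m$ and obtain a union of connected components. In both cases the quiver depends on the Hilbert polynomial. For sheaves of length one, where the moduli space is $X$ itself, quiver descriptions are well known \cite{Hil15}. A related problem in higher dimension is to compare Gieseker and Bridgeland stability; see the conjecture discussed in \cite{Mu20}, and the theorem of \cite{Xu26} on objects that stay semistable along a ray.

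Here we show that isomorphisms \eqref{eq:iso}, with $(Q,J)$ independent of $v$, exist without any exceptional collection and without restrictions on the dimension, the polarization or the class.

\subsection{Outline of the paper}

Let $X$ be a projective scheme over $\C$ with an ample line bundle $A$. Replacing $A$ by a power does not change Gieseker stability. So we may fix an embedding $X\subset\PP^N$, with $N\ge1$, such that $\cO_X(1)$ is a power of $A$ and the ideal sheaf of $X$ is generated by quadrics. Let $x_0,\dots,x_N$ be a basis of $V=H^0(\cO_{\PP^N}(1))$, and consider the quiver
\[
Q:\qquad 0\xrightarrow{\ x_0,\dots,x_N\ }1\xrightarrow{\ x_0,\dots,x_N\ }2
\]
with the relations $J=\ker\bigl(V\otimes V\to H^0(\cO_X(2))\bigr)$. A coherent sheaf $\cF$ gives a representation
\[
\Gamma_n\cF=\bigl(H^0(\cF(n)),\,H^0(\cF(n+1)),\,H^0(\cF(n+2))\bigr).
\]
For a polynomial $P$ put $d_k=P(n+k)$ and
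\[
\mathbf d=(d_0,d_1,d_2),\qquad\theta=t\,(0,-d_2,d_1)+(-d_1,d_0,0).
\]
As in \cite[\S2.4]{Mai17}, weights are polynomials in $t$, ordered lexicographically, and subrepresentations of a semistable representation have weight $\ge0$. One may also take $t$ to be a large integer.

\begin{theorem}\label{thm:main}
Let $P$ be the Hilbert polynomial of a nonzero coherent sheaf on $X$. For all $n$ larger than a bound depending only on $N$ and $P$, the functor $\Gamma_n$ induces an isomorphism of moduli stacks
$\mathfrak M^{\mathrm{ss}}_{X,A}(P)\simeq\mathfrak M^{\mathrm{ss}}_{Q,J,\theta}(\mathbf d)$
which identifies the stable loci. In particular
\[
\M^{\mathrm{ss}}_{X,A}(P)\simeq\M^{\mathrm{ss}}_{Q,J,\theta}(\mathbf d)\quad\text{and}\quad
\M^{\mathrm{st}}_{X,A}(P)\simeq\M^{\mathrm{st}}_{Q,J,\theta}(\mathbf d).
\]
\end{theorem}

No acyclic quiver with fewer vertices can do this in general (Examples \ref{ex}). Adding finitely many vertices separates the numerical classes with the same Hilbert polynomial.

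\begin{theorem}\label{thm:class}
Let $X$ be a smooth projective variety with an ample line bundle $A$. There are a finite acyclic quiver with relations $(\tilde Q,\tilde J)$ and vector bundles $\mathcal T_i$ indexed by its vertices, depending only on $(X,A)$, with the following property. If $v\in K_{\mathrm{num}}(X)$ is the class of a nonzero sheaf and $n\gg0$, then $\cF\mapsto(\Hom(\mathcal T_i,\cF(n)))_i$ induces isomorphisms
\[
\M^{\mathrm{ss}}_{X,A}(v)\simeq\M^{\mathrm{ss}}_{\tilde Q,\tilde J,\tilde\theta}(\tilde{\mathbf d})\quad\text{and}\quad
\M^{\mathrm{st}}_{X,A}(v)\simeq\M^{\mathrm{st}}_{\tilde Q,\tilde J,\tilde\theta}(\tilde{\mathbf d}),
\]
and likewise for the stacks. Here $\tilde d_i=\chi(\mathcal T_i,v(n))$, and $\tilde\theta$ is given by \eqref{eq:tildetheta}.
\end{theorem}

The proof gives no explicit value of $n$, and these functors are not derived equivalences in general. Where the construction of \cite{Mai17} applies, it remains the more explicit one.

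In \S\ref{sec:prel} we prove a Bogomolov inequality for representations of $Q$. In \S\ref{sec:forward} we use it to show that $\Gamma_n$ preserves semistability. The main difficulty is the converse, that every semistable representation of dimension $\mathbf d$ comes from a sheaf. Gotzmann persistence does not apply directly, because such a representation is not given as a quotient of a module independent of $n$.

Following Hartshorne's use of Borel-fixed points \cite{Har66}, we reduce to representations that are equivariant for a Borel subgroup of $GL(V)$. In \S\ref{sec:borel} we show that these nearly attain equality in a sharp form of the Bogomolov inequality. It follows that they contain large subrepresentations on which the Borel algebra acts as it does on polynomials. In \S\ref{sec:hor} we compare these subrepresentations with monomial modules, up to explicit error terms. In \S\ref{sec:converse} we show that the three values $d_0,d_1,d_2$ force all the error terms to vanish. Theorem \ref{thm:class} is deduced in \S\ref{sec:appl}.

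\section{Preliminaries}\label{sec:prel}

Until \S\ref{sec:concl} we work on $\PP^N$. The polynomial $P$ is fixed, of degree $d\le N$ and with leading coefficient $r/d!$. Semistable sheaves with Hilbert polynomial $P$ form a bounded family \cite[Theorem 3.3.7]{HL10}, so they are $n$-regular for large $n$.

\subsection{Asymptotic conventions}

A statement holds for all large $n$ if it holds for almost all $n$ with respect to every nonprincipal ultrafilter on $\N$. We fix such an ultrafilter. Objects may depend on $n$ unless they are called \emph{fixed}, and assertions are meant for almost all $n$. Limits and the symbols $o,O$ are taken along the ultrafilter, and $C$ denotes a constant independent of $n$.

Thus a bounded sequence of integers is constant, and a nonnegative quantity that is not $o(n^k)$ is at least a positive constant times $n^k$. An estimate proved for every choice of an object is uniform, since we may choose a worst object for each $n$.

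\subsection{Kronecker modules and growth}

A \emph{Kronecker module} $K$ is a map $V\otimes K_0\to K_1$ of finite-dimensional spaces. Its \emph{growth} is
\[
\gamma(K)=\dim K_1/\dim K_0-1\in[-1,\infty].
\]
It is semistable (stable) if all nonzero proper submodules have growth $\ge\gamma(K)$ (respectively $>\gamma(K)$). The Harder--Narasimhan factors of $K$ have increasing growth. The first has growth $\gamma^-(K)$, the least growth of a submodule, and the last has growth $\gamma^+(K)$, the largest growth of a quotient. We write $K^{<c}$ and $K^{\le c}$ for the steps of the filtration formed by the factors of growth $<c$ and $\le c$. Bounds on $\gamma^\pm(0)$ are vacuous.

Let $S=\C[x_0,\dots,x_N]$. By a \emph{module} we mean a finite-dimensional graded $S$-module $M=M_0\oplus M_1\oplus M_2$, that is, a representation of $(Q,J)$ for $X=\PP^N$. It contains two Kronecker modules $M_{01}$ and $M_{12}$. We use the additive invariants
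\[
h_k=\dim M_k,\qquad\Delta_0=h_1-h_0,\qquad\Delta_1=h_2-h_1,\qquad\Delta^2=\Delta_1-\Delta_0 .
\]
We call $M$ \emph{socle-free} if no nonzero element of $M_0$ is killed by $V$. A submodule $(W_1,W_2)\subset M_{12}$ is always \emph{extended} to $M$ by $W_0=\{m:Vm\subset W_1\}$. If $M$ is socle-free, a filtration of $M_{12}$ extends in this way to a filtration with socle-free factors. If $M$ is $\theta$-semistable of dimension $\mathbf d$, then $M_{12}$ is semistable and $M$ is socle-free.

\subsection{Regular sheaves}

The following is standard; compare \cite{AK07,BCHR14}.

\begin{lemma}\label{lem:reg}
\begin{enumerate}
\item $\Gamma_n$ is an open immersion from the stack of $n$-regular sheaves on $\PP^N$ with Hilbert polynomial $P$ to the stack of modules.
\item If $\cF',\cF''$ are $n$-regular, every extension of $\Gamma_n\cF''$ by $\Gamma_n\cF'$ is $\Gamma_n$ of an extension of $\cF''$ by $\cF'$.
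\end{enumerate}
\end{lemma}

\begin{proof}
For a module $M$ put $R_1=\ker(V\otimes M_0\to M_1)$ and $R_2=\ker(V\otimes R_1\to S_2\otimes M_0)$. Let $\mathcal S(M)$ be the cokernel of the complex
\[
C(M):\quad R_2\otimes\cO(-n-2)\to R_1\otimes\cO(-n-1)\to M_0\otimes\cO(-n).
\]
If $\cF$ is $n$-regular, then $\bigoplus_{k\ge n}H^0(\cF(k))$ has a linear resolution \cite{EG84}. Hence for $M=\Gamma_n\cF$ we have $M_1=VM_0$, the sequence $V\otimes R_1\to S_2\otimes M_0\to M_2\to0$ is exact, $C(M)$ is exact in the middle, and $\mathcal S(M)=\cF$.

In a family of modules the first two properties persist near such a point, so $R_1,R_2$ are vector bundles there. The third property and the local criterion of flatness show that $\mathcal S(M)$ is flat nearby. Its fibres are then $n$-regular and $M\to\Gamma_n\mathcal S(M)$ is an isomorphism, after shrinking the base. For a flat family $\cF$ of $n$-regular sheaves, $\mathcal S\Gamma_n\cF\to\cF$ is an isomorphism because it is one on fibres. This proves (1).

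For an extension $M$ as in (2), the snake lemma gives an exact sequence $0\to C(\Gamma_n\cF')\to C(M)\to C(\Gamma_n\cF'')\to0$. Thus $\mathcal S(M)$ is an extension of $\cF''$ by $\cF'$, and $M=\Gamma_n\mathcal S(M)$.
\end{proof}

\subsection{A Bogomolov inequality}\label{sec:bog}

Let $M$ be socle-free, with $M_{12}$ stable and $h_1h_2\ne0$. Put $\mu=h_2/h_1$ and $\beta=1-1/\mu$. Write $x_i:M_0\to M_1$ and $y_i:M_1\to M_2$ for the multiplication maps, so that $y_ix_j=y_jx_i$. By \cite[\S6]{Kin94} there are Hermitian metrics on $M_1$ and $M_2$, unique up to a common scalar, with
\[
\textstyle\sum_iy_i^*y_i=1,\qquad\sum_iy_iy_i^*=1-\beta .
\]
As $M$ is socle-free, the condition $\sum x_i^*x_i=1$ defines a metric on $M_0$. Put
\[
q_{ij}=y_i^*y_j,\qquad q'_{ij}=y_jy_i^*,\qquad F_{ij}=y_i^*y_j-x_jx_i^*.
\]
The operators $F_{ij}$ play the role of the curvature in L\"ubke's proof of the Bogomolov inequality \cite{Lub82}. We have
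\begin{align}
e:=\textstyle\sum_{i,j}\tr(F_{ij}^*F_{ij})&=h_1/\mu-h_0,\label{eq:energy}\\
q'_{ij}y_k-y_kq_{ij}&=y_jF_{ik}-y_kF_{ij},\label{eq:comm}\\
\textstyle\sum_iq_{li}F_{ik}&=q_{lk}\bigl(\textstyle\sum_iF_{ii}-\beta\bigr).\label{eq:radial}
\end{align}
Indeed, in \eqref{eq:energy} the two square terms are $h_1/\mu$ and $h_0$, and each cross term is $-\sum\tr(y_i^*y_ix_jx_j^*)=-h_0$. Equation \eqref{eq:comm} follows from $y_jx_k=y_kx_j$. Summing it over $i=j$ and multiplying by $y_l^*$ gives \eqref{eq:radial}.

\begin{lemma}\label{lem:bog}
In this situation $D=h_1^2-h_0h_2$ satisfies $D\ge0$ and $ND\ge\Delta_0\Delta_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:energy}, $D=eh_2\ge0$. View $F$ and $q$ as operators on $M_1^{\oplus(N+1)}$. Then $\mu q$ is an orthogonal projection of rank $h_2$ and corank $Nh_1-\Delta_1$. In particular $\Delta_1\le Nh_1$, which settles the case $h_0=0$. We have $\tr F=h_1-h_0$, so \eqref{eq:radial} gives $\tr(qF)=e$ and $\tr((1-\mu q)F)=(\mu-1)h_0$. By Bessel's inequality,
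\[
(Nh_1-\Delta_1)(e-\mu^2e^2/h_2)\ge(\mu-1)^2h_0^2 .
\]
The second factor on the left is $Dh_0/h_1^2$. So for $h_0\ne0$ we get $Nh_1D\ge\Delta_1(D+h_0\Delta_1)=h_1\Delta_0\Delta_1$.
\end{proof}

Part (2) of the next statement is a linear analogue of Pl\"unnecke's inequality for sumsets; compare \cite{Pet12}.

\begin{corollary}\label{cor:pl}
Let $M$ be a module.
\begin{enumerate}
\item If $M$ is socle-free, then $\gamma^-(M_{01})\ge\gamma^-(M_{12})$.
\item If $M_2=VM_1$ and $\gamma^+(M_{01})\le N/y$ with $y>0$, then $\gamma^+(M_{12})\le N/(y+1)$.
\item If $\gamma^-(M_{01})\ge0$ and $\gamma^+(M_{12})\le c$ with $0\le c<\infty$, then $\Delta^2\le c^2h_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Given a submodule $W$, extend a filtration of $W_{12}$ with stable factors that refines the Harder--Narasimhan filtration. Since $D\ge0$, each factor has $h_1\ge(1+\gamma^-(M_{12}))h_0$; this is trivial for factors with $h_1h_2=0$. Add these inequalities.

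(2) A quotient of $M_{12}$ comes from a quotient of $M$, so it suffices to bound $\gamma(M_{12})$. Filter $M_{01}$ with stable factors of growth $\le N/y$, and let the steps generate submodules of $M$. For a factor with $h_1h_2\ne0$ and successive growths $\gamma_0,\gamma_1$, Lemma \ref{lem:bog} applied to the dual module gives $N(\gamma_0-\gamma_1)\ge\gamma_0\gamma_1$. Hence $\gamma_1\le N\gamma_0/(N+\gamma_0)\le N/(y+1)$.

(3) $M$ is socle-free. The extension of $M_{12}^{<0}$ has $\Delta_1\le0\le\Delta_0$, so its $\Delta^2$ is $\le0$. Each remaining stable factor has $\Delta^2\le h_1(\mu-1)^2/\mu\le c^2h_1$.
\end{proof}

Iterating (2) gives the known bound
\begin{equation}\label{eq:poly}
\gamma^+(S_a,S_{a+1})\le N/(a+1);
\end{equation}
see also \cite{CHS22}. We will use these facts in fewer variables too.

\subsection{Counting monomials}

We write $\epsilon_i$ for the standard basis vectors, and $|\alpha|$ for the sum of the coordinates of $\alpha$.

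\begin{lemma}\label{lem:mon}
Let $H(a)$ be the number of monomials of degree $\le a$ outside a monomial ideal $I\subset\C[u_1,\dots,u_m]$. Then $H(a+1)-H(a)\le\frac m{a+1}H(a)$. If $I$ contains a monomial of degree $b\le a$, then
\[
H(a+1)-H(a)\le\frac{m-(1-b/a)^m}{a+1}\,H(a).
\]
\end{lemma}

\begin{proof}
Call $(\alpha,i)$ an \emph{exit} if $|\alpha|\le a$, $u^\alpha\notin I$ and $u_iu^\alpha\in I$. Homogenize the monomials counted by $H(a+1)$ to degree $a+1$ and add up all their exponents. This gives
\[
(a+1)H(a+1)=(a+1+m)H(a)-\sum_{\text{exits}}(\alpha_i+1),
\]
and hence the first claim. Now let $u^\eta\in I$ with $|\eta|=b$. For each $u^{\alpha'}\notin I$ of degree $\le a-b$, walk from $\alpha'$ to $\alpha'+\eta$ by increasing the first coordinate, then the second, and so on. The walk uses an exit $(\alpha,i)$, and $\alpha'$ is determined by the exit and by $\alpha'_i\in[0,\alpha_i]$. So the sum is at least $H(a-b)$. By the first claim, $H(a-b)\ge H(a)\prod_{k=1}^m\frac{a-b+k}{a+k}\ge(1-b/a)^mH(a)$.
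\end{proof}

\section{From semistable sheaves to semistable representations}\label{sec:forward}

Put $s=n+1$ and $K(\cF)=(\Gamma_n\cF)_{12}$. Write $p_\cF$ for the reduced Hilbert polynomial. A nonconstant rational function tending to $1$ is eventually decreasing if it is eventually $>1$, and eventually increasing otherwise. So for $d$-dimensional sheaves in a bounded family and $n\gg0$,
\begin{equation}\label{eq:sign}
\gamma(K(\cF'))-\gamma(K(\cF))\ \text{ has the same sign as }\ p_\cF-p_{\cF'} .
\end{equation}

\begin{proposition}\label{prop:forward}
For $n\gg0$ and every semistable sheaf $\cF$ with Hilbert polynomial $P$, the module $\Gamma_n\cF$ is $\theta$-semistable. Its nonzero submodules of weight zero are the $\Gamma_n\cF'$ with $\cF'\subset\cF$ and $p_{\cF'}=p_\cF$.
\end{proposition}

\begin{proof}
Let $W=(W_1,W_2)\subset K(\cF)$ be a nonzero submodule of least growth. We will show that $W=K(\cF')$ for a subsheaf $\cF'$ in a bounded family. Then $p_{\cF'}=p_\cF$ by \eqref{eq:sign}, so $K(\cF)$ is semistable. Moreover, a submodule $(W_0,W_1,W_2)$ has $W_0\subset H^0(\cF'(n))$, because $\Gamma_n(\cF/\cF')$ is socle-free. The proposition follows.

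If $d=0$, a general $x\in V$ acts bijectively. Then $W_2=xW_1$, so $W_1$ is stable under all $x_i/x$ and defines a subsheaf. Let $d\ge1$. Choose $V'\subset V$ of dimension $d+1$ with no common zero on the support of $\cF$. Let $S'=\operatorname{Sym}V'$, and let $\pi$ be the projection to $\PP^d$. The sheaves $\pi_*\cF$ are torsion-free and form a bounded family.

\emph{Step 1. A lower bound on growth.} In Steps 1 and 2, Kronecker modules are taken over $V'$. Let $Y$ be a space of sections of a torsion-free sheaf on $\PP^d$, generating a subsheaf of rank $\rho$, with $\gamma^+(Y,V'Y)\le d/y$. Corollary \ref{cor:pl}(2) gives $\dim S'_kY\le\dim Y\prod_{i<k}(1+\frac d{y+i})$. Letting $k\to\infty$, as in Ruzsa's argument for sumsets \cite{Ruz95}, we get
\begin{equation}\label{eq:ruzsa}
\rho\,y^d\le d!\dim Y .
\end{equation}
The Le Potier--Simpson estimate \cite[Corollary 3.3.8]{HL10} gives a constant $C$ such that every $\cG\subset\pi_*\cF$ of rank $\rho\ge1$ and slope $\mu(\cG)$ satisfies
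\begin{equation}\label{eq:lps}
d!\,h^0(\cG(s))\le(\rho-1)(s+C)^d+\max\{0,\,s+C+\min(\mu(\cG),0)\}^d .
\end{equation}
Together these show that $\gamma^-(K(\cF))\ge d/(s+C)$. Enlarging $C$, we also have $\gamma(W)\le\gamma(K(\cF))\le d/(s-C)$.

\emph{Step 2. A bounded subsheaf close to $W$.} For a constant $C'>C$ put $(Y,V'Y)=W^{\le d/(s-C')}$. The two bounds above give $\dim(W_1/Y)\le\frac{2C}{C+C'}\dim W_1$. Choose $C'$ so that this is at most $(s/4)^d/d!$. Let $\cG\subset\pi_*\cF$ be the saturation of the subsheaf generated by $Y\ne0$. By \eqref{eq:ruzsa} and \eqref{eq:lps}, $\mu(\cG)$ is bounded below and
\begin{equation}\label{eq:close}
h^0(\cG(s))-\dim Y=O(s^{d-1}).
\end{equation}
By Grothendieck's lemma \cite[Lemma 1.7.9]{HL10}, $\cG$ lies in a bounded family.

Each $x\in V$ induces a map $\cG\to(\pi_*\cF/\cG)(1)$. Since $xY\subset W_2$, its rank on $H^0(\cG(s))$ is at most $\dim(W_2/V'Y)+O(s^{d-1})\le(s/4)^d/d!+O(s^{d-1})$. If the map were nonzero, it would be nonzero on a section of bounded degree, and the multiples of that section would give rank at least $(1-o(1))s^d/d!$. So the map vanishes, and $\cG=\pi_*\cF'$ for a subsheaf $\cF'\subset\cF$ in a bounded family.

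\emph{Step 3. Equality.} As $W$ is semistable over $V$, its image in $K(\cF/\cF')$ is zero or has growth $\le\gamma(W)\le2d/s$. The first space of this image has dimension at most $(s/4)^d/d!$. So the image is zero, by \eqref{eq:ruzsa} applied to a $V'$-submodule of least growth. Hence $W\subset K(\cF')$.

Over $V'$, the quotient $K(\cF')/W$ has a filtration with factors $(S'_a/I_a,S'_{a+1}/I_{a+1})$, where $a=s-O(1)$. By \eqref{eq:close}, $I_a$ has codimension $O(a^{d-1})$. By Macaulay's theorem \cite[\S4.2]{BH93}, $\dim V'I_a$ does not increase if $I_a$ is replaced by the lexicographic segment of the same dimension. That segment contains all multiples of $x^b$, where $x$ is the first variable and $b=O(1)$. Splitting the remaining monomials by the exponent of $x$ and using \eqref{eq:poly} in the other $d$ variables, we find that each factor has growth at most $(d-1+o(1))/s$. But by the choice of $W$, every nonzero submodule of $K(\cF)/W$ has growth at least $\gamma(W)\ge d/(s+C)$. Therefore $W=K(\cF')$.
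\end{proof}

\section{Borel-equivariant modules}\label{sec:borel}

In this section and the next, $d\ge1$. Let $\BB\subset GL(V)$ be the Borel subgroup whose Lie algebra is spanned by $e_{ij}=x_i\,\partial/\partial x_j$ for $i\ge j$. A module is \emph{equivariant} if $\BB$ acts on it compatibly with multiplication, so that $[e_{ij},x_k]=\delta_{jk}x_i$. By Borel's fixed point theorem, applied to varieties of submodules, the Harder--Narasimhan filtration of $M_{12}$ then has an equivariant refinement with stable factors.

We call an operator $z$ \emph{short} if $z^a=0$ for some $a=o(n)$.

\subsection{Representations of the Heisenberg algebra}

The next lemma adapts the usual proof of Bernstein's inequality \cite[Chapter 9]{Cou95}.

\begin{lemma}\label{lem:heis}
Let $1\le i\le N$. Let $\fh$ be the Heisenberg algebra spanned by $e_{l0},e_{il}$ $(0<l<i)$ in degree $1$ and $z=e_{i0}$ in degree $2$. Let $Y$ be a finite-dimensional graded $\fh$-module, $v\in Y$ homogeneous, and $a\ge4$. Then every homogeneous component of $\End_\fh(Y)z^av$ has dimension at most $C(\dim Y/a^i)^2$, where $C$ depends only on $i$. In particular, $z$ is short if $\dim Y=o(n^i)$.
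\end{lemma}

\begin{proof}
Put $v$ in degree $0$, and let $U$ be the enveloping algebra of $\fh$. Let $f_1,\dots,f_m\in\End_\fh(Y)$ have the same degree $g$, with the $f_lz^av$ independent. Let $k\le a/2$ be even. We claim that $u=\sum u_lf_l$, with $u_l\in U_k$ not all zero, cannot kill $Y_k\oplus Y_{k-1}$.

If it did, then $z^{k/2}u$ would kill $U_{\le k}v$. Among the ordered monomials in the $u_l$, take one with the largest number $j\le k$ of factors of degree one. A suitable $j$-fold commutator of $u$ with generators of degree one equals $z^{(k+j)/2}\sum c_lf_l$, with scalars $c_l$ not all zero. Then $\sum c_lf_lz^{k+j/2}v=0$, which is impossible as $k+j/2\le a$.

Writing $y_k=\dim Y_k$, we get $m\dim U_k\le(y_k+y_{k-1})(y_{2k+g}+y_{2k-1+g})$. Since $\dim U_k$ is at least a positive constant times $k^{2i-2}$,
\[
\sqrt m\,k^{i-1}\le C(y_k+y_{k-1}+y_{2k+g}+y_{2k-1+g}).
\]
Summing over the even $k$ in $[2,a/2]$ gives $\sqrt m\,a^i\le C\dim Y$.
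\end{proof}

\subsection{The sharp inequality}

For equivariant modules of size $O(n^d)$, the number $N$ in Lemma \ref{lem:bog} can asymptotically be replaced by $d$.

\begin{proposition}\label{prop:sharp}
Let $M$ be equivariant and socle-free, with $M_{12}$ stable, $n\gamma(M_{12})\to d$ and $h_1=O(n^d)$. Then $\lim n^2\Delta^2/h_1\le d(d-1)$. If equality holds, then:
\begin{enumerate}
\item[(a)] the kernel of $x_d$ on $M_1$ has dimension $o(h_1)$;
\item[(b)] $e_{d0}$ is not short on $M_1\oplus M_2$;
\item[(c)] two eigenvalues of $e_{00}$ on $M_1$ differ by at least $n-o(n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Use the notation of \S\ref{sec:bog}, so $n\beta\to d$. Put $\tau=\tr/h_1$ and $\|f\|_2=\tau(f^*f)^{1/2}$. By \eqref{eq:energy}, $\lim n^2\Delta^2/h_1=d^2-\mathcal E$, where $\mathcal E=\lim\sum\|nF_{ij}\|_2^2$. We may assume $\mathcal E<\infty$, and must show $\mathcal E\ge d$.

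\emph{Step 1. A limit measure.} The $y_i$ have operator norm $\le1$. Multiplying \eqref{eq:comm} by $y_l^*$ gives
\begin{equation}\label{eq:rankone}
\|q_{lj}q_{ik}-q_{lk}q_{ij}\|_2\le\|F_{ik}\|_2+\|F_{ij}\|_2 .
\end{equation}
By this relation and its adjoint, in the limit the $q_{ij}$ commute and form a Hermitian matrix of rank one and trace one. Hence there is a probability measure on the set of rank one orthogonal projections $q$ of $\C^{N+1}$ such that $\lim\tau(f)=\int f$ for every fixed noncommutative polynomial $f$ in the $q_{ij}$. By Cauchy--Schwarz there is a Hermitian matrix $\pi$ of square-integrable functions with $\lim\tau(f\,nF_{ij})=\int f\pi_{ij}$.

By \eqref{eq:radial}, $q\pi=(\tr\pi-d)q$, so $\pi$ commutes with $q$. Put $p_i=q_{ii}$, $p_i'=q'_{ii}$ and
\[
\kappa_i=(\pi-\pi q)_{ii}=\bigl((1-q)\pi(1-q)\bigr)_{ii},\qquad\text{so that}\quad|\kappa_i|\le(1-p_i)|\pi| .
\]

\emph{Step 2. An identity for moments.} Fix $m\ge1$. By \eqref{eq:comm},
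\begin{equation}\label{eq:theta}
\Theta_{i,m}:=n\Bigl(\sum_ky_k^*p_i'^{\,m}y_k-p_i^m\Bigr)
=\sum_{a+b=m-1}p_i^a\Bigl(\sum_kq_{ki}\,nF_{ik}-nF_{ii}\Bigr)p_i^b+o(1),
\end{equation}
with error measured in the norm $\tau(|\cdot|)$. As $\tr p_i'^{\,m}=\tr p_i^m$, we have $\tau(\Theta_{i,m})=-n\beta\tau(p_i^m)$. Therefore
\begin{equation}\label{eq:mom}
d\int p_i^m=m\int p_i^{m-1}\kappa_i .
\end{equation}
As $m\to\infty$ the right side tends to $0$, by dominated convergence. So $\{p_0=1\}$ has measure zero.

\emph{Step 3. If $i\ge1$ and $e_{i0}$ is short on $M_1\oplus M_2$, then $\int p_i=0$.} Consider the monodromy weight filtrations $W_\bullet$ of the nilpotent operator $e_{i0}$ on $V$, $M_1$ and $M_2$. They are compatible with tensor products and with equivariant maps. Hence $y_kW_l\subset W_{l+\nu_k}$, where $\nu_0=1$, $\nu_i=-1$ and the other $\nu_k$ are zero.

Fix $0<\delta<1$. Put $G=1-(1-\delta)p_0$ and $G'=1-(1-\delta)p_0'$, and let
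\[
\tilde y_0=\sqrt\delta\,y_0G^{-1/2},\qquad\tilde y_k=y_kG^{-1/2}\quad(k\ge1).
\]
Then $\sum\tilde y_k^*\tilde y_k=1$. By \eqref{eq:comm}, $\|y_kG^{-1}-G'^{-1}y_k\|_2=O(1/n)$, so $\|\sum\tilde y_k\tilde y_k^*-1\|_2=O(1/n)$. Split the filtrations $G^{1/2}W_\bullet$ of $M_1$ and $W_\bullet$ of $M_2$ orthogonally, and let $H$ and $H'$ act by $l$ on the $l$-th pieces. They have trace zero and operator norm $o(n)$. Decomposing the $\tilde y_k$ into blocks gives
\[
o(1)=\sum_k\bigl(\tau(H'\tilde y_k\tilde y_k^*)-\tau(H\tilde y_k^*\tilde y_k)\bigr)\le\|\tilde y_0\|_2^2-\|\tilde y_i\|_2^2 .
\]
Thus $\int p_i\le\int p_i/G\le\int\delta p_0/(\delta p_0+1-p_0)$. By Step 2 the last integral tends to $0$ with $\delta$.

\emph{Step 4. The inequality.} By Lemma \ref{lem:heis} and Step 3, $p_i=0$ almost everywhere for $i>d$. Let $\Pi$ be the projection onto the coordinates $0,\dots,d$. Then $\Pi-q$ is a projection of rank $d$. By \eqref{eq:mom} with $m=1$, we have $\int\tr(\pi(\Pi-q))=\sum_{i\le d}\int\kappa_i=d$. Hence
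\begin{equation}\label{eq:square}
0\le\lim\sum_{i,j}\|nF_{ij}-(\Pi-q)_{ij}\|_2^2=\mathcal E-d .
\end{equation}

\emph{Step 5. The case of equality.} Let $\mathcal E=d$ and $i\le d$. By \eqref{eq:square} and \eqref{eq:theta}, $\kappa_i=1-p_i$ and $\Theta_{i,m}=-mp_i^{m-1}(1-p_i)+o(1)$. By \eqref{eq:mom}, the moments $a_m=\int p_i^m$ satisfy
\[
(d+m)a_m=ma_{m-1}.
\]
So $p_i$ has density $d(1-p)^{d-1}$ on $[0,1]$. Now (b) follows from Step 3, and (a) from $\dim\ker y_d\le\tr(1-p_d)^m$ for every $m$.

For (c), note that the metrics are unique up to a scalar, hence invariant under the compact diagonal torus. So $e_{00}$ is self-adjoint. Suppose that $\Lambda$, a scalar translate of $e_{00}$, satisfies $0\le\Lambda\le cn$ on $M_1$ for a constant $c<1$. Put $b_m=\lim\tau(p_0^m\Lambda)/n$. From $\Lambda y_k=y_k(\Lambda+\delta_{k0})$ we get, for $m\ge1$,
\begin{align*}
\tau(p_0'^{\,m}\Lambda)&=\tau(p_0^m\Lambda)+\tau(p_0^m),\\
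(1-\beta)\,\tau(p_0'^{\,m}\Lambda)&=\tau(p_0^m\Lambda)+\tau(\Theta_{0,m}\Lambda)/n+\tau(p_0^{m+1}).
\end{align*}
Subtracting gives $(d+m)b_m=mb_{m-1}+a_m-a_{m+1}$. So $b_m-a_{m+1}$ satisfies the same recursion as $a_m$, and $b_m=a_{m+1}+\lambda a_m$ for a constant $\lambda$ and all $m\ge0$. For every polynomial $f\ge0$ on $[0,1]$ this gives $0\le\int f(p_0)(p_0+\lambda)\le c\int f(p_0)$. Then $0\le p+\lambda\le c$ for all $p\in[0,1]$, which is absurd.
\end{proof}

\subsection{Extremal modules}

For a Kronecker module $K$ put
\[
\phi(K)=\dim K_1-(1+d/n)\dim K_0,\qquad\phi^-(K)=\min_{K'\subset K}\phi(K')=\phi(K^{<d/n}).
\]
For every module $M$,
\begin{equation}\label{eq:drift}
\phi(M_{12})-\phi(M_{01})=\Delta^2-d\,\Delta_0/n .
\end{equation}

\begin{definition}
A module $M$ is \emph{small} if $h_1=o(n^d)$. It is \emph{tame} if $h_1=O(n^d)$, $\gamma^-(M_{01})\ge0$ and $\gamma^+(M_{12})\le(d+1)/n$. It is \emph{almost semistable} if it is tame and equivariant, and both $\phi(M_{12})$ and $\phi^-(M_{12})$ are $o(n^{d-1})$. It is \emph{extremal} if in addition $\Delta^2\ge d(d-1)h_1/n^2-o(n^{d-2})$.
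\end{definition}

By Corollary \ref{cor:pl}(3), a tame module has $\Delta^2\le(d+1)^2h_1/n^2$.

\begin{corollary}\label{cor:ext}
\begin{enumerate}
\item An almost semistable module has $\Delta^2\le d(d-1)h_1/n^2+o(n^{d-2})$.
\item Let $M$ be extremal and $M'\subset M$ equivariant. If $M'$ and $M/M'$ are tame and $\phi(M'_{12})\le o(n^{d-1})$, then both are extremal.
\item Let $M$ be extremal and not small. Then the kernel of $x_d$ on $M_1$ has dimension $o(n^d)$, and some equivariant subquotient of $M$ attains equality in Proposition \ref{prop:sharp}.
\end{enumerate}
\end{corollary}

\begin{proof}
Refine the Harder--Narasimhan filtration of $M_{12}$ equivariantly and extend it to $M$. Let the stable factors have growths $\gamma_a$ and middle dimensions $m_a$. Then $\sum m_a|\gamma_a-d/n|=\phi(M_{12})-2\phi^-(M_{12})=o(n^{d-1})$. So after discarding factors with $\sum m_a=o(n^d)$, we have $n\gamma_a\to d$ uniformly. By the proof of Corollary \ref{cor:pl}(3), the discarded factors contribute at most $o(n^{d-2})$ to $\Delta^2$. Proposition \ref{prop:sharp} bounds the others, which proves (1).

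In (2) both modules are almost semistable, so the claim follows from (1) and additivity. In (3), after discarding further factors with $\sum m_a=o(n^d)$, all remaining ones attain equality in Proposition \ref{prop:sharp}, uniformly. Part (a) of that proposition bounds the kernel.
\end{proof}

\subsection{Horizontal vectors}

Given $\chi\in\C^d$, replace $e_{jj}$ by $e_{jj}-\chi_j$ for $0\le j<d$. This changes none of the commutation relations, and we keep the notation $e_{jj}$. Let $\fF$ be the span of the degree one operators
\[
x_i\quad(i>d),\qquad\qquad x_ie_{kj}-x_ke_{ij}\quad(j<d,\ \ i,k\ge j).
\]
They commute with all the $x_l$, and $\fF$ is stable under brackets with all the $e_{ij}$. For $\chi=0$ they vanish on $S/(x_{d+1},\dots,x_N)$. A vector, or a module, is \emph{horizontal} if $\fF$ kills it.

\begin{proposition}\label{prop:hor}
If $M$ is extremal and not small, then for some $\chi$ the space of horizontal vectors in $M_0$ has dimension not $o(n^d)$.
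\end{proposition}

\begin{proof}
Let $\fh$ and $z=e_{d0}$ be as in Lemma \ref{lem:heis}, with the grading by $e_{dd}-e_{00}$. The map $x_d$ commutes with $\fh$. Its kernel on $M_1$ has dimension $o(n^d)$, and so has its kernel on $M_0$, as $M$ is socle-free. The $h_k$ differ by $O(n^{d-1})$, so the cokernels have dimension $o(n^d)$ too. By Lemma \ref{lem:heis}, some $z^b$ with $b=o(n)$ kills these kernels and cokernels. Therefore $\xi=z^bx_d^{-1}z^b:M_1\to M_0$ is well defined and commutes with $\fh$. Also $z$ is not short on $M_0$, by Proposition \ref{prop:sharp}(b) and Corollary \ref{cor:ext}(3).

Choose a weight vector $v_0\in M_0$ with $z^{2a}v_0\ne0$, where $a$ is not $o(n)$. Put $\Phi=\End_\fh(M_0)z^av_0$, graded so that $z^av_0$ has degree $0$. Its homogeneous components have bounded dimension, by Lemma \ref{lem:heis}. Let $\Omega$ be the direct limit, along powers of $z$, of the ultraproducts of $\Phi_{2k}\oplus\Phi_{2k+1}$, as $k$ runs over the integer sequences that are $o(n)$. Then $\Omega$ is a nonzero finite-dimensional space over the ultrapower of $\C$, an algebraically closed field. Homogeneous elements of $\End_\fh(M_0)$ of degree $o(n)$ act on it, and $z^k$ acts as the identity.

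Put $g^j_k=x_de_{kj}-x_ke_{dj}$ for $j<d$ and $k\ge j$. These operators commute with $z$ and with $e_{dl}$ for $0<l<d$, and
\[
[e_{l0},g^j_k]=\delta_{k0}\,g^j_l-\delta_{jl}\,g^0_k\qquad(0<l<d).
\]
One checks from this, and from $[e_{dl},e_{l0}]=z$, that the following operators commute with $\fh$:
\begin{equation}\label{eq:ops}
x_i\ \ (i>d),\qquad g^0_k\ \ (k\ge1),\qquad
g=zg^0_0+\sum_{0<l<d}e_{dl}\,g^0_l,\qquad
c_{kj}=ze_{kj}-e_{k0}e_{dj},
\end{equation}
where $0<j<d$ and $k\ge j$. Moreover $x_dc_{kj}=zg^j_k-e_{dj}g^0_k$.

The operator $w=\sum_{i\ne0,d}i\,e_{ii}$ commutes with $z$ and acts diagonalizably on $\Omega$. Before the shift by $\chi$ its eigenvalues are sequences of integers, so there is a largest one. The operators $\xi x_i$, $\xi g^0_k$ and $c_{kj}$ with $k>j$ raise the eigenvalue of $w$, so they kill the top eigenspace. The operators $\xi g$ and $c_{jj}$ preserve that eigenspace. They commute with $\fh$ and with $e_{ll}$ for $0<l<d$, hence with each other. So they have a common eigenvector there. The shift by $\chi$ subtracts $\chi_0$ from $\xi g$ and $\chi_j$ from $c_{jj}$ on $\Omega$, and we choose $\chi$ to make the eigenvalues zero.

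Multiplying a representative by $z^{o(n)}$, we get a homogeneous $v\in M_0$ that is killed by all the operators \eqref{eq:ops} and by no power $z^{o(n)}$. Then $zv$ is killed by all $g^j_k$ and all $x_i$ with $i>d$. The same holds for the $\fh$-module $Y$ that it generates, and $\dim Y$ is not $o(n^d)$ by Lemma \ref{lem:heis}. Finally
\[
x_d(x_ie_{kj}-x_ke_{ij})=x_ig^j_k-x_kg^j_i ,
\]
so $\fF$ maps $Y$ into the kernel of $x_d$ on $M_1$. Hence the horizontal vectors have codimension $o(n^d)$ in $Y$.
\end{proof}

\section{Horizontal modules and monomial modules}\label{sec:hor}

Throughout this section $E$ is an extremal horizontal module that is not small, is generated by $E_0$, and satisfies $\gamma^-(E_{12})\ge(d-\frac12)/n$. By Corollary \ref{cor:pl}(1), $E_{01}$ satisfies the same bound.

\subsection{Extension to lower degrees}

Let $R=\C[u_1,\dots,u_d]$. A finitely generated graded $R$-module $L$ defines a module $E(L)$ with $E(L)_k=L_{\le n+k}$. Here $x_0$ is the inclusion, $x_i=u_i$ for $1\le i\le d$, and $x_i=0$ for $i>d$. We write $h_k(L),\Delta_0(L),\dots$ for its invariants. Clearly $\gamma^-(E(L)_{01})\ge0$. If $L$ is generated in degrees $\le s$, then \eqref{eq:poly} gives
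\begin{equation}\label{eq:gen}
\gamma^+(L_{\le k},L_{\le k+1})\le d/(k+1-s)\qquad(k\ge s).
\end{equation}

On $E_0$ and $E_1$ we have $x_0e_{i0}=x_ie_{00}$, and hence $e_{i0}x_0=x_i(e_{00}+1)$. If $m$ were an eigenvector of $e_{00}$ with eigenvalue outside $\N$, then $Y=\C[e_{10},\dots,e_{d0}]m$ would satisfy $VY\subset x_0Y$, contradicting the lower bound on growth. So the eigenvalues of $e_{00}$ on $E$ lie in $\N$. The kernel of $x_0$ is killed by $V$, so it is zero. Since $E_{k+1}=VE_k$, the image of $x_0$ is the sum of the eigenspaces with positive eigenvalue.

It follows that $E=E(L)$, where $L=E_2$ is graded by $n+2-e_{00}$, and $u_i$ acts as $e_{i0}e_{00}^{-1}$ in degrees $\le n+1$ and as zero in degree $n+2$. We refine the grading to $L=\bigoplus L_\alpha$ with $\alpha\in\C^d$: for $j<d$ the coordinate $\alpha_j$ is the eigenvalue of $e_{jj}$, and $|\alpha|$ is the degree. All the $\alpha$ that occur are congruent modulo $\Z^d$. For $1\le j<i\le d$ we have $[e_{ij},u_k]=\delta_{jk}u_i$, and
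\begin{equation}\label{eq:hor}
u_je_{ij}=\alpha_ju_i,\qquad e_{ij}u_j=(\alpha_j+1)u_i\qquad\text{on }L_\alpha .
\end{equation}
A submodule of $L$ is \emph{invariant} if it is multigraded and stable under these $e_{ij}$.

\begin{lemma}\label{lem:low}
Let $0\ne m\in L_\alpha$ with $|\alpha|\le o(n)$. Then $|\alpha|\ge-o(n)$, and every monomial that kills $m$ has degree at least $n-o(n)$.
\end{lemma}

\begin{proof}
Put $a=n+1-|\alpha|$. Let $b$ be the least degree of a monomial killing $m$, or $a$ if that is smaller. By Lemma \ref{lem:mon}, $E(Rm)_{12}$ has growth at most $(d-(1-b/a)^d)/(a+1)$. The growth is at least $(d-\frac12)/n$, so $a=O(n)$ and $b$ is not $o(n)$. Thus $E(Rm)$ is not small. Since $\phi^-(E_{12})=o(n^{d-1})$, its growth is at least $(d-o(1))/n$. This forces $a=n+o(n)$ and $b=n+o(n)$.
\end{proof}

\begin{lemma}\label{lem:top}
All the multidegrees $\alpha$ are integral. There is $0\le s_1=o(n)$ such that $L_{s_1\epsilon_d}$ has fixed dimension $\rho\ge1$ and generates an invariant submodule $L^*$ of codimension $o(n^d)$, which is free in degrees $\le n-o(n)$. In particular $h_1(E)=\rho n^d/d!+o(n^d)$.
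\end{lemma}

\begin{proof}
For $0\le s=o(n)$, the submodule generated by $L_{s\epsilon_d}$ is free in degrees $\le n-o(n)$, by Lemma \ref{lem:low} and the multigrading. So $\dim L_{s\epsilon_d}\le d!\lim h_1/n^d$. Choose $s_1$ so that this dimension $\rho$ is maximal.

For $1\le j<d$ and $j<i\le N$, horizontality shows that $u_je_{ij}$ kills $L_{s_1\epsilon_d}$, so $e_{ij}$ kills it by Lemma \ref{lem:low}. The other $e_{ij}$ with $j\ge1$ preserve it, and $e_{i0}$ acts on $E$ by zero for $i>d$. Hence $E(L^*)$ is equivariant. By \eqref{eq:gen} it is tame and $\phi(E(L^*)_{12})\le o(n^{d-1})$. So $E(L/L^*)$ is extremal, by Corollary \ref{cor:ext}(2).

Suppose that it is not small, and let $Y$ be the subquotient given by Corollary \ref{cor:ext}(3). The construction of $L$ and Lemma \ref{lem:low} apply to the stable Kronecker module $Y_{12}$ in place of $E_{12}$. By Proposition \ref{prop:sharp}(c), $Y_2$ has a nonzero multihomogeneous element $m$ of degree $\le o(n)$. Applying the commuting nilpotent operators $e_{dj}$, $0<j<d$, we may assume that they kill $m$. Since $u_dm\ne0$, \eqref{eq:hor} shows that $m$ has multidegree $s\epsilon_d$. Multiplying by a power of $u_d$, we may assume $s_1\le s=o(n)$. Then $\dim L_{s\epsilon_d}>\dim L^*_{s\epsilon_d}=\rho$, a contradiction.

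So $E(L/L^*)$ is small. As $E$ is not small, $\rho\ge1$, and the multidegrees are integral.
\end{proof}

\subsection{Staircases}

Let $\Xi=\N^{d-1}\times\Z$, and put $\sigma_k(\alpha)=\alpha_k+\dots+\alpha_d$. Write $\alpha\preceq\alpha'$ if $\sigma_k(\alpha)\le\sigma_k(\alpha')$ for all $k$. This is the usual order of the theory of Borel-fixed ideals \cite{EK90}. Inside $\Xi$ it is generated by the steps $\epsilon_1$ and $\epsilon_{j+1}-\epsilon_j$. Put
\[
\varepsilon=1/(2d+2),\qquad s_0=\lfloor(1-\varepsilon)n\rfloor,
\]
and define $\alpha^-\in\Xi$ by $\sigma_k(\alpha^-)=\min(\sigma_k(\alpha),s_0)$. Then $\alpha-\alpha^-\in\N^d$.

\begin{definition}
A \emph{staircase} is a set $\Sigma\subset\Xi$ that is closed upwards for $\preceq$, is closed under $\alpha\mapsto\alpha^-$, and satisfies $\{\alpha_d\ge s\}\subset\Sigma\subset\{\alpha_d\ge-s\}$ for some $s=o(n)$. We put $c(\Sigma)=-\min_\Sigma\alpha_d$, and write $R\Sigma$ for the $R$-module spanned by the $u^\alpha$ with $\alpha\in\Sigma$.
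\end{definition}

\begin{proposition}\label{prop:stair}
There are a small submodule $K\subset E$ with $\Delta^2(K)\le Ch_1(K)/n^2$, and graded $R$-modules $B\subset T$ with $E/K\simeq E(T/B)$, such that:
\begin{enumerate}
\item $T$ has a filtration with factors $R\Sigma_1,\dots,R\Sigma_\rho$ for staircases $\Sigma_l$, where $R\Sigma_1$ is a submodule and $c(\Sigma_1)=\max_lc(\Sigma_l)$;
\item $\Delta^2(B)\ge0$ and $h_0(B)+n\Delta_0(B)\le o(n^2)\,\Delta^2(B)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $d=1$. The lower bound on growth shows that $u_1$ is injective on $L_{\le n+1}$. As $E(L/L^*)$ is small and tame, $L_{n+2}=L^*_{n+2}$. So $L$ is the truncation of a free module $T$ of rank $\rho$, with generators in degrees $o(n)$ by Lemma \ref{lem:low}. Take $K=0$ and $B=0$. From now on $d\ge2$.

\emph{Step 1. A first quotient.} Let $K^1\subset L$ be the largest invariant submodule with $K^1_{n+2}\subset u_1L$, and put $\bar L=L/K^1$. By \eqref{eq:hor}, an element of $L_\alpha$ with $|\alpha|=n+2$ and $\alpha_1\ne0$ lies in $u_1L$. So $K^1$ contains the submodule generated by the $L_\alpha$ with $\alpha_1<0$, and $\alpha_1\ge0$ on $\bar L$. By \eqref{eq:hor} again, the kernel of $u_1$ on $\bar L_{\le n+1}$ is killed by all the $u_i$. It is thus an invariant submodule, and it vanishes by the maximality of $K^1$. Hence
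\[
\Delta^2(\bar L)=\dim(\bar L/u_1\bar L)_{n+2}=\dim(L/u_1L)_{n+2}\ge\Delta^2(L),
\]
that is, $\Delta^2(K^1)\le0$.

Let $L'\subset\bar L$ be invariant and generated in degrees $\le s_0$. By \eqref{eq:hor}, $L'_\alpha\subset u_1L'$ whenever $|\alpha|>s_0$ and $\alpha_1>0$. Therefore
\begin{equation}\label{eq:inj}
u_1\text{ is injective on }(\bar L/L')_k\text{ for }s_0\le k\le n+1 .
\end{equation}
Apply this to $L'=R\bar L_{\le s_0}$. If $\bar L/L'\ne0$, then $E(\bar L/L')_{12}$ has growth at least $1/(n+1-s_0)>(d+1)/n$, contradicting tameness. So $\bar L$ is generated in degrees $\le s_0$.

Let $\bar L^*$ be the image of $L^*$. As $E(\bar L/\bar L^*)$ is small and tame, and $E$ is extremal,
\[
\dim(\bar L^*/u_1\bar L^*)_{n+2}=\Delta^2(\bar L^*)\ge\Delta^2(L)-o(n^{d-2})\ge\rho\,\frac{n^{d-2}}{(d-2)!}-o(n^{d-2}).
\]
Up to $o(n^{d-2})$ this is the value for a free module. A relation in $\bar L^*$ of degree $\le n+2$ has the form $u^\eta w=0$ with $w\in L_{s_1\epsilon_d}$, and we may take $\eta_1=0$ since $u_1$ is injective. If $|\eta|\le(1-\delta)n$ with $\delta>0$ fixed, the relation lowers the dimension above by a positive multiple of $n^{d-2}$. So $\bar L^*$ is free in degrees $\le n-o(n)$, and $\dim K^1=o(n^d)$.

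\emph{Step 2. A second quotient.} For $\alpha\in\Xi$ put $\partial=\prod_{0<j<d}e_{dj}^{\alpha_j}/\alpha_j!$ on $\bar L_\alpha$. It maps to multidegree $|\alpha|\epsilon_d$, and $\partial u_i=u_d\partial$ by \eqref{eq:hor}. Let $s_2=\lfloor(1-\varepsilon/2)n\rfloor$ and $W=\bar L^*_{s_2\epsilon_d}$. Choose $K^2\subset\bar L$ maximal among the invariant submodules that are generated in degrees $\le s_0$ and meet $W$ trivially. Put $L^\circ=\bar L/K^2$.

Applying $\partial$ and powers of $u_d$ shows that $K^2\cap\bar L^*$ vanishes in degrees $\le s_2$. So $\dim K^2_{\le s_2}=o(n^d)$, and then $\dim K^2=o(n^d)$ by \eqref{eq:gen}. Also $\Delta^2(K^2)\le Ch_1(K^2)/n^2$, by \eqref{eq:gen} and Corollary \ref{cor:pl}(3). Thus $K=\ker(E\to E(L^\circ))$ is as required. Counting dimensions, the image of $L^*$ in $L^\circ$ is still free in degrees $\le n-o(n)$. By the maximality of $K^2$, every nonzero invariant submodule of $L^\circ$ generated in degrees $\le s_0$ meets $W$ nontrivially.

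\emph{Step 3. The module $T$.} The kernel of $u_d$ on $L^\circ_{\le s_0}$ generates an invariant submodule killed by $u_d$. It cannot meet $W$, so it is zero. Given $0\ne m\in L^\circ_\alpha$ with $|\alpha|\le s_0$, apply the $e_{dj}$, $0<j<d$, until a nonzero vector killed by all of them is reached. By \eqref{eq:hor} it has multidegree $|\alpha|\epsilon_d$. Hence $\alpha\in\Xi$ and $\partial m\ne0$. A nonzero $w\in L^\circ_{s_0\epsilon_d}$ generates an invariant submodule, so $u_d^{s_2-s_0}w$ is a nonzero element of $W$. We obtain injections
\[
\iota=u_d^{s_2-|\alpha|}\partial:L^\circ_\alpha\to W\qquad(|\alpha|\le s_0).
\]
The same formula defines $\iota$ up to degree $s_2$, and $\iota u_i=\iota$ in degrees $<s_2$. By \eqref{eq:hor}, $\iota e_{ij}=\alpha_j\iota$. So the subspaces $T_\alpha=\iota(L^\circ_{\alpha^-})\subset W$ increase with $\alpha$ for $\preceq$, and $T=\bigoplus_{\alpha\in\Xi}T_\alpha u^\alpha$ is a torsion-free $R$-module.

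We have $T_\alpha=W$ for $\alpha_d\ge s_1$. If $L^\circ_\alpha\ne0$ with $|\alpha|\le s_0$ and $\alpha_d=-c<0$, then $L^\circ_{\alpha+\eta}\ne0$ for all $\eta\in\N^d$ with $|\eta|\le s_2-s_0$. For $\eta_d<c$ these multidegrees do not occur in $L^*$, so $c=o(n)$.

Choose a complete flag in $W$ whose line lies in a nonzero $T_\alpha$ with $\alpha_d$ minimal. The induced filtration of $T$ satisfies (1).

\emph{Step 4. The module $B$.} Define $\psi:T\to L^\circ$ by $\psi(\iota(m)u^\alpha)=u^{\alpha-\alpha^-}m$ for $m\in L^\circ_{\alpha^-}$. If $|\alpha|\ge s_0$, then $(\alpha+\epsilon_i)^-$ is either $\alpha^-$, or $\alpha^-+\epsilon_i-\epsilon_j$ with $j<i$ and $\alpha_j^->0$. So \eqref{eq:hor} shows that $\psi$ is $R$-linear. It is bijective in degrees $\le s_0$, hence surjective. Let $B=\ker\psi$.

If $0\ne wu^\alpha\in B$, then applying $\partial$ gives $|\alpha|>s_2$ and $u_d^{|\alpha|-s_2}w=0$ in $L^\circ$. So $B$ vanishes in degrees $\le n-o(n)$. Let $s_0<|\alpha|\le n+2$ and $\alpha_1>0$. Then $u_1:T_{\alpha-\epsilon_1}\to T_\alpha$ is bijective, and by \eqref{eq:inj} so is $u_1:B_{\alpha-\epsilon_1}\to B_\alpha$. Therefore, for $s_0<k\le n+2$,
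\[
\dim B_k-\dim B_{k-1}=\sum_{|\alpha|=k,\ \alpha_1=0}\dim B_\alpha .
\]
This is nondecreasing in $k$, because $u_d$ is injective on $B$, and it equals $\Delta^2(B)$ for $k=n+2$. Summing over the $o(n)$ degrees where $B\ne0$ gives $\Delta_0(B)\le o(n)\Delta^2(B)$ and $h_0(B)\le o(n)\Delta_0(B)$. This is (2).
\end{proof}

\section{From semistable representations to semistable sheaves}\label{sec:converse}

In \S\ref{sec:filt} and \S\ref{sec:count} we assume $d\ge1$.

\subsection{A filtration}\label{sec:filt}

Call $M$ \emph{admissible} if it is extremal and
\begin{equation}\label{eq:adm}
\gamma^-(M_{12})\ge(d-\tfrac12)/n,\qquad\phi^-(M_{12})=O(n^{d-2}).
\end{equation}
Then $M_{01}$ also satisfies both bounds. The first follows from Corollary \ref{cor:pl}(1). For the second, apply \eqref{eq:drift} to the submodule generated by $M_{01}^{<d/n}$, which is tame by Corollary \ref{cor:pl}(2).

Call a module \emph{residual} if it is small, $\Delta_0\ge(d-\frac12)h_0/n$ and $\Delta^2\le Ch_1/n^2$.

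\begin{lemma}\label{lem:filt}
An admissible module $M$ has a filtration of bounded length in which each factor is either residual, or admissible and as in \S\ref{sec:hor}.
\end{lemma}

\begin{proof}
If $M$ is small, it is residual. Otherwise take $\chi$ from Proposition \ref{prop:hor}, and let $H\subset M_{01}$ be the Kronecker submodule of horizontal vectors. The operators in $\fF$ embed $M_{01}/H$ in a sum of boundedly many copies of $M_{12}$. So $M_{01}/H$ satisfies the bounds \eqref{eq:adm}.

Let $E\subset M$ be generated by $H^{\le(d+1)/n}$. It is equivariant, horizontal and generated by $E_0$, and it is tame by Corollary \ref{cor:pl}(2). Put $\bar M=M/E$. Then $\bar M_{01}$ is an extension of $M_{01}/H$ by $H/E_{01}$, and $\gamma^-(H/E_{01})>(d+1)/n$. So $\bar M_{01}$ satisfies the bounds \eqref{eq:adm}, and $\bar M$ is tame.

Let $Y\subset\bar M$ be the extension of $\bar M_{12}^{<d/n}$. The modules $E$, $Y$ and $\bar M/Y$ are tame, the last by Corollary \ref{cor:pl}(1). So each has $\Delta^2\le O(n^{d-2})$, and the three values add up to $\Delta^2(M)=O(n^{d-2})$. Hence $\Delta^2(Y)=O(n^{d-2})$ and $0\le\Delta_0(Y)\le O(n^{d-1})$. By \eqref{eq:drift},
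\[
\phi^-(\bar M_{12})=\phi(Y_{12})=\phi(Y_{01})+O(n^{d-2})\ge-O(n^{d-2}).
\]
In particular $\phi(E_{12})\le o(n^{d-1})$. By Corollary \ref{cor:ext}(2), $E$ and $\bar M$ are extremal, and so $E$ is admissible. Moreover
\[
\tfrac1n\dim(H_0/E_0)\le\phi(H/E_{01})=\phi(\bar M_{01})-\phi(M_{01}/H)\le o(n^{d-1}),
\]
so $E$ is not small.

Let $Z\subset\bar M$ be the extension of $\bar M_{12}^{<(d-1/2)/n}$. It is tame, and it is small because $\phi(Z_{12})\le-h_1(Z)/2n$. So $Z$ is residual. The quotient $\bar M/Z$ is tame and satisfies \eqref{eq:adm}, so it is admissible by Corollary \ref{cor:ext}(2). Repeat the construction with $\bar M/Z$. By Lemma \ref{lem:top}, each step lowers $h_1$ by at least $(1-o(1))n^d/d!$, so the number of steps is bounded.
\end{proof}

\subsection{Vanishing of the error terms}\label{sec:count}

\begin{proposition}\label{prop:equiv}
Let $M$ be an equivariant $\theta$-semistable module of dimension $\mathbf d$. Then $M=\Gamma_n\cF$ for a semistable sheaf $\cF$ with Hilbert polynomial $P$.
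\end{proposition}

\begin{proof}
The module $M$ is admissible, since $M_{12}$ is semistable of growth $d/n+O(n^{-2})$ and $\Delta^2=d(d-1)h_1/n^2+O(n^{d-3})$. Apply Lemma \ref{lem:filt}, and then Proposition \ref{prop:stair} to each factor $E$ that is not residual. By Lemma \ref{lem:top} we get $r$ staircases $\Sigma_1,\dots,\Sigma_r$ in total. Let $B$ be the direct sum of the modules $B$. Let $Z$ be the direct sum of the residual factors and of the modules $K$, which are residual too. Put $\zeta=n\Delta_0(Z)$. Then
\begin{equation}\label{eq:res}
(d-\tfrac12)h_0(Z)\le\zeta,\qquad\Delta^2(Z)\le C\zeta/n^2 .
\end{equation}
We will show that $Z=0$, that $E(B)=0$, and that the $\Sigma_l$ are fixed.

For a subset of $\Xi$, let $h_k$ count its points of degree $\le n+k$. For $0\le m\le d-1$, an \emph{$m$-slice} is a fibre of $\alpha\mapsto(\alpha_{m+1},\dots,\alpha_d)$. Let $\Sigma_l^{(m)}$ be the union of the $m$-slices that meet $\Sigma_l$, and let $D_m$ be the disjoint union of the sets $\Sigma_l^{(m)}\setminus\Sigma_l$. Thus $\emptyset=D_0\subset\dots\subset D_{d-1}$. For $k=0,1,2$ we have
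\begin{equation}\label{eq:balance}
f_m(k):=\sum_lh_k(\Sigma_l^{(m)})-P(n+k)=h_k(D_m)+h_k(B)-h_k(Z).
\end{equation}
Put $\eta_m=h_0(D_m)+h_0(B)+\zeta$, so that $|f_m(0)|\le2\eta_m$.

\emph{Step 1. If $\sigma_{m+1}=o(n)$ uniformly on $D_m$, then}
\begin{equation}\label{eq:key}
\eta_m\le C\,|mf_m(0)-n\Delta_0f_m|+o(n^2)\,|\Delta^2f_m| .
\end{equation}
Let $m\ge1$. An $m$-slice that meets $\Sigma_l^{(m)}\setminus\Sigma_l$ contains a point $\alpha\in\Sigma_l$. It then contains $\alpha^-\in\Sigma_l$, which has degree $\le s_0$. Lemma \ref{lem:mon}, applied in each slice, gives
\[
n\Delta_0(D_m)\le(m-\delta)h_0(D_m),\qquad\delta=\varepsilon^d/2 .
\]
Also $\Delta^2(D_m)\ge0$: for $|\alpha|=n+1$ we have $(\alpha+\epsilon_1)^-=\alpha^-$, so adding $\epsilon_1$ preserves $D_m$. Both inequalities are trivial for $m=0$.

Now \eqref{eq:res} and \eqref{eq:balance} give $\Delta^2(B)\le\Delta^2f_m+C\zeta/n^2$. By Proposition \ref{prop:stair}(2),
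\[
h_0(B)+n\Delta_0(B)\le o(n^2)|\Delta^2f_m|+o(\zeta).
\]
Since $m\le d-1$, \eqref{eq:res} and \eqref{eq:balance} also give
\[
mf_m(0)-n\Delta_0f_m\ge\delta\,h_0(D_m)+\frac\zeta{2d-1}-n\Delta_0(B).
\]
The last two inequalities prove \eqref{eq:key}.

\emph{Step 2. The numbers $c_l=c(\Sigma_l)$ are bounded.} Put $c=1+\max|c_l|=o(n)$. Since $\Sigma_l^{(d-1)}=\{\alpha_d\ge-c_l\}$,
\[
f_{d-1}(k)=\sum_l\binom{n+k+c_l+d}d-P(n+k)=\sum_{i=1}^da_i(n+k)^{d-i},
\]
where $a_i=O(c^i)$ and $a_1=\sum_lc_l/(d-1)!+O(1)$. The hypothesis of Step 1 holds for $m=d-1$ by the definition of a staircase. So \eqref{eq:key} gives $\eta_{d-1}=o(cn^{d-1})$. Hence $f_{d-1}(0)=o(cn^{d-1})$, and $\sum c_l=o(c)+O(1)$.

Take a factor $E$, and let $\Sigma_l$ be its first staircase. Let $E'\subset E$ be the preimage of the image of $E(R\Sigma_l)$ in $E/K$. Comparing $E'$ with $\Sigma_l^{(d-1)}$ gives
\[
\phi(E'_{01})\le-\frac{d(c_l+1)}{n(n+c_l+1)}\binom{n+c_l+d}d+\frac dn\bigl(h_0(D_{d-1})+h_0(B)\bigr)+\Delta_0(K).
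\]
The last two terms are $o(cn^{d-2})$, and $\phi(E'_{01})\ge-O(n^{d-2})$ because $E$ is admissible. So $c_l\le o(c)+O(1)$. By Proposition \ref{prop:stair}(1) this holds for all $l$. Together with the estimate for $\sum c_l$, it gives $c=O(1)$.

\emph{Step 3. Descending induction.} We prove the following for $m=d-1,\dots,0$: the sets $\Sigma_l^{(m)}$ are fixed, $\sigma_{m+1}=o(n)$ on $D_m$, and $f_m(k)=g_m(n+k)$ for a fixed polynomial $g_m$ of degree $\le m$. Step 2 gives this for $m=d-1$.

Assume it for some $m\ge1$. Then $mf_m(0)-n\Delta_0f_m=O(n^{m-1})$, so \eqref{eq:key} gives $\eta_m=o(n^m)$. Hence $\deg g_m\le m-1$, and a second use of \eqref{eq:key} gives $\eta_m=O(n^{m-1})$.

If $\alpha\in D_m$, every point of its $m$-slice of degree $\le\sigma_m(\alpha)$ is $\preceq\alpha$, so lies in $D_m$. As $h_0(D_m)=O(n^{m-1})$, we get $\sigma_m=o(n)$ on $D_m$. So each $(m-1)$-slice in $\Sigma_l^{(m)}\setminus\Sigma_l^{(m-1)}$ contributes at least a positive constant times $n^{m-1}$ to $h_0(D_m)$. There are therefore boundedly many such slices. Both sets are closed under adding $\N^d$, so each such slice is joined, by a chain of adjacent ones, to the slice of one of the finitely many generators of $R\Sigma_l^{(m)}$. This leaves finitely many possibilities for $\Sigma_l^{(m-1)}$, which is therefore fixed. Then $f_{m-1}$ is given by a fixed polynomial $g_{m-1}$, and $|f_{m-1}(0)|\le2\eta_m$ shows that $\deg g_{m-1}\le m-1$.

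\emph{Step 4. The sheaf.} For $m=0$ the polynomial $g_0$ is constant, so \eqref{eq:key} gives $\eta_0=0$ and $g_0=0$. By \eqref{eq:res} we get $Z=0$, and then $E(B)=0$ by \eqref{eq:balance}. Thus $M$ has a filtration with factors $E(R\Sigma_l)=\Gamma_n\mathcal I_l$, where $\mathcal I_l$ is the fixed torsion-free sheaf on $\PP^d=\{x_{d+1}=\dots=x_N=0\}$ defined by $\C[x_0]\otimes R\Sigma_l$. The Hilbert polynomials of the $\mathcal I_l$ add up to $P$.

By Lemma \ref{lem:reg}(2), $M=\Gamma_n\cF$ for an iterated extension $\cF$ of the $\mathcal I_l$. These extensions form a bounded family of pure sheaves. By Grothendieck's lemma, so do their maximal destabilizing subsheaves. As $M_{12}$ is semistable, \eqref{eq:sign} shows that $\cF$ is semistable.
\end{proof}

\begin{lemma}\label{lem:zero}
Proposition \ref{prop:equiv} also holds for $d=0$.
\end{lemma}

\begin{proof}
Extend a Jordan--H\"older filtration of $M_{12}$ to $M$. Each factor has $h_0\le h_1=h_2$ by Lemma \ref{lem:bog}, and equality holds because it holds for $M$. So all the $F_{ij}$ vanish, by \eqref{eq:energy}. By \eqref{eq:rankone} and its adjoint the $q_{ij}$ commute, and on a common eigenvector $v$ they act by a matrix of rank one. Thus the $y_jv$ span a line, and by stability the factor has dimension $(1,1,1)$. The relations $y_ix_j=y_jx_i$ show that it is $\Gamma_n$ of a point. Now apply Lemma \ref{lem:reg}(2); all zero-dimensional sheaves are semistable.
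\end{proof}

\subsection{Conclusions}\label{sec:concl}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $X=\PP^N$. By Lemma \ref{lem:reg}(1) and Proposition \ref{prop:forward}, $\Gamma_n$ is an open immersion $\mathfrak M^{\mathrm{ss}}_{X,A}(P)\to\mathfrak M^{\mathrm{ss}}_{Q,J,\theta}(\mathbf d)$, and $\cF$ is stable if and only if $\Gamma_n\cF$ is.

Suppose that the complement of the image is nonempty. It is closed and $GL(V)$-invariant, so the same is true of its image in the projective scheme $\M^{\mathrm{ss}}_{Q,J,\theta}(\mathbf d)$. By Borel's theorem this image contains a $\BB$-fixed point. The polystable module $M$ over that point lies in the complement, because the complement is closed.

As $\BB$ is connected, it fixes the isomorphism class of each stable summand of $M$. So a central extension of $\BB$ by $\C^*$ acts on each summand. Such an extension splits, since it splits over the unipotent radical and on a maximal torus. Thus $M$ is equivariant, which contradicts Proposition \ref{prop:equiv} or Lemma \ref{lem:zero}. The ultrafilter was arbitrary, so $\Gamma_n$ is an isomorphism for all large $n$.

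For general $X$, note that a family of $n$-regular sheaves is generated by its sections in degree $n$. So a quadric annihilates the family if and only if it annihilates its image under $\Gamma_n$. The isomorphism for $\PP^N$ therefore identifies the closed substack of sheaves on $X$ with the closed substack defined by $J$. The coarse moduli spaces corepresent these stacks, so they are isomorphic too.
\end{proof}

\section{Application to numerical classes}\label{sec:appl}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Choose finitely many vector bundles whose classes generate $K_{\mathrm{num}}(X)$. After a common twist they are $0$-regular as sheaves on $\PP^N$. For each of them, say $\cG$, a linear resolution on $\PP^N$ and the quadrics defining $X$ give an exact sequence
\[
\cO_X(-2)^{c}\to\cO_X(-1)^{b}\to\cO_X^{a}\to\cG\to0
\]
whose first two maps are matrices of linear forms. Let $\cG'=\ker(\cO_X^a\to\cG)$, also a vector bundle.

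Add to $Q$ a vertex for $\cG$, with $a$ arrows to the vertex $0$ and the $b$ quadratic relations given by the second matrix. Add a vertex for $\cG'$, with $b$ arrows to the vertex $1$ and the $c$ relations given by the first matrix. Doing this for each $\cG$ defines $(\tilde Q,\tilde J)$. The bundles $\mathcal T_i$ are $\cO_X,\cO_X(-1),\cO_X(-2)$ and the $\cG,\cG'$. Let $P$ be the Hilbert polynomial of $v$, and for a dimension vector $\mathbf e$ put
\begin{equation}\label{eq:tildetheta}
\tilde\theta\cdot\mathbf e=t\,\theta\cdot(e_0,e_1,e_2)+\sum_{i\text{ new}}(\tilde d_i\,e_1-d_1e_i).
\end{equation}
Take $n$ so large that the higher cohomology of $\mathcal T_i^\vee\otimes\cF'(n)$ vanishes whenever $\cF'$ is a subsheaf of a semistable sheaf $\cF$ with polynomial $P$ and $p_{\cF'}=p_\cF$.

Let $\tilde M$ be $\tilde\theta$-semistable of dimension $\tilde{\mathbf d}$. Its restriction to $Q$ is $\theta$-semistable, so it is $\Gamma_n\cF$ by Theorem \ref{thm:main}. For each new vertex the relations give a map $\tilde M_i\to\Hom(\mathcal T_i,\cF(n))$. It is injective, since a kernel would be a subrepresentation of negative weight. Thus $\chi(\mathcal T_i,v(n))\le\chi(\mathcal T_i,\cF(n))$. For a pair $\cG,\cG'$ both sides add up to $aP(n)$, so equality holds. Hence $[\cF]=v$ and all the maps are isomorphisms. In a family they are then isomorphisms of vector bundles.

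Conversely, let $\cF$ be semistable of class $v$. By Proposition \ref{prop:forward}, the first term of \eqref{eq:tildetheta} is nonnegative on every subrepresentation of $(\Hom(\mathcal T_i,\cF(n)))_i$. It vanishes only if the restriction to $Q$ is $\Gamma_n\cF'$, with $\cF'=0$ or $p_{\cF'}=p_\cF$. In that case the subrepresentation lies in $(\Hom(\mathcal T_i,\cF'(n)))_i$, so its dimensions at a pair $\cG,\cG'$ add up to at most $aP_{\cF'}(n)$. The second term is therefore nonnegative, and it vanishes exactly for the full representation of $\cF'$. So the representation of $\cF$ is semistable, and it is stable if and only if $\cF$ is.
\end{proof}

\begin{examples}\label{ex}
\begin{enumerate}
\item For $X=\PP^2$, $(Q,J)$ is the Beilinson quiver with the commutativity relations, as in \cite{DLP85} and \cite[\S5.2]{Mai17}. For $X=\PP^N$ with $N\ge2$, Theorem \ref{thm:main} says that three of the $N+1$ vertices of the Beilinson quiver already give every moduli space of semistable sheaves.
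\item An acyclic quiver with at most two vertices has no paths of length two, and hence no relations. Its moduli spaces are therefore empty or unirational. If $X$ is a smooth curve of positive genus and $P=1$, the moduli space of sheaves is $X$ itself. So the number of vertices in Theorem \ref{thm:main} cannot be lowered.
\end{enumerate}
\end{examples}

\end{document}
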